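\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\Large\bf 2D Urban Crime System: Global Classical Solutions\\ with Rotational Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We prove that the 2D urban crime system of Short et al.\ has a unique global classical solution for radially symmetric data of any size. The chemotactic coefficient $\chi>0$ is arbitrary, so the value $\chi=2$ of the original model is included. In this range only renormalized solutions were known. If the source of attractiveness has a positive lower bound, the solutions are bounded uniformly in time, and a discrete rotational symmetry of sufficiently high order is enough. For data without symmetry, we show that an interior collapse cannot stay inside a backward paraboloid. The proof combines a local entropy estimate with a lower bound for the mass that a collapse must leave behind at suitably selected scales.

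\tableofcontents

\section{Introduction}

The subject of this paper is the global classical solvability of the system
\begin{equation}\label{sys}
\begin{aligned}
&\partial_t n=\Delta n-\chi\nabla\cdot\Big(\frac nc\nabla c\Big)-nc+B_1,\\
&\partial_t c=\mu\Delta c-c+nc+B_2,\qquad t>0,\ x\in\OO,
\end{aligned}
\end{equation}
in a bounded domain $\OO\subset\mathbb R^2$ with smooth boundary. It was derived by Short et al.\ \cite{Short}, with $\chi=2$, to explain the formation of burglary hotspots. The unknown $n=n(t,x)$ is the density of offenders, and $c=c(t,x)$ measures how attractive a location is to them. Offenders move up the gradient of $\ln c$. Crimes occur at the rate $nc$, and each crime removes an offender and raises the attractiveness. The given functions $B_1,B_2$ are sources, and $\mu>0$ is a diffusion coefficient.

We impose the boundary conditions
\begin{equation}\label{bc}
\frac{\partial n}{\partial\nu}=\frac{\partial c}{\partial\nu}=0\qquad\text{on }\partial\OO,
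\end{equation}
and the initial conditions
\begin{equation}\label{ic}
n(0,\cdot)=n_0,\qquad c(0,\cdot)=c_0 .
\end{equation}

Local solutions were constructed in \cite{RB}. In one space dimension the solutions are global \cite{RW1,WWF}. In the plane, where the model is meant to be used, global classical solutions are known under smallness conditions of two kinds. Either $\chi$ is restricted to a range that excludes $\chi=2$, such as $\chi<1$ \cite{Freitag,SL}, or the initial data and the sources are suitably small \cite{AKL,TW}. Generalized or weak solutions of the system and of its variants with logistic damping or nonlinear diffusion are studied in \cite{Heihoff,LX,RW2}. The work closest to ours is that of Winkler \cite{W19}. For $\mu=1$, arbitrary $\chi$ and radial data in a disc, he constructed global renormalized solutions. To our knowledge it has remained open whether a radial solution can blow up at the centre, as it does in the classical Keller--Segel system. We prove that it cannot.

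Our starting point is the method by which Zhai and Zhang \cite{ZZ} obtained global solutions of the 2D stochastic chemotaxis-Navier-Stokes system. They use an entropy function, going back to \cite{DLM,LL,W12}, in which a functional of $n$ is added to a Fisher information of $c$. The Fisher information dissipates second derivatives of $c$, and this dissipation dominates a higher power of $\nabla c$. The Gagliardo-Nirenberg inequality and the bound on the mass then control the feedback of the cells. In \eqref{sys} the term $nc$ produces the signal instead of consuming it, so the cross terms of that entropy do not cancel. We show that a local, higher order form of the estimate survives wherever the mass of $n$ is small. Its signal part, $\int|\nabla c|^4/c^3$, is taken from \cite{W22}. The estimate is homogeneous of degree one in $c$, and so it needs no control of the oscillation of $\ln c$.

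The proof has two further parts. Symmetry makes the mass small away from the centre, but the entropy estimate says nothing at the centre itself. We therefore first select a sequence of scales at which $\nabla\ln c$ is bounded in the scale invariant $L^2$ norm, up to the final time and across the centre. We then show that, at each such scale, a collapse must leave a fixed amount of mass in an annulus. Since the total mass is finite, the collapse stops after a bounded number of scales. The last step adapts the logarithmic estimates of Nash \cite{Nash} and Moser \cite{Moser64}, with the Moser-Trudinger inequality in place of an upper bound for $n$. That inequality has been combined with estimates for $\ln n$ in other chemotaxis problems, see \cite{W20,AH}. Small-mass regularity criteria for chemotaxis go back to \cite{NSS}. For signal consumption, local entropy estimates and rescaling were recently used in \cite{SWY}.

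We do not settle the case of large data without symmetry. For such data we prove a criterion that describes how an interior singularity would have to form.

Section 2 contains the assumptions and the main results. Section 3 develops the local estimates, which make no use of symmetry. The main results are proved in Section 4.

\section{Framework and Statement of the Main Results}

We write $\|\cdot\|_{L^p}$ and $\|\cdot\|_{1,q}$ for the norms of $L^p(\OO)$ and $W^{1,q}(\OO)$, and $\|\cdot\|_\infty$ for the supremum norm. The open ball with centre $x$ and radius $r$ is $B(x,r)$, and $B(r):=B(0,r)$. The Neumann heat semigroup is denoted by $(e^{t\Delta})_{t\ge0}$.

The following conditions will be used.
\begin{itemize}
\item[({\bf H.1})] $\chi>0$, $\mu>0$, and $B_1,B_2$ are smooth, bounded and nonnegative on $[0,\infty)\times\bar\OO$.
\item[({\bf H.2})] $0\le n_0\in C^0(\bar\OO)$, and $c_0\in W^{1,q}(\OO)$ for some $q>2$, with $c_0>0$ in $\bar\OO$.
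\item[({\bf H.3})] $\beta:=\inf B_2>0$.
\end{itemize}

\begin{definition}
A classical solution on $[0,T)$ is a pair $(n,c)\in C([0,T);C^0(\bar\OO)\times W^{1,q}(\OO))$ with $n\ge0$ and $c>0$ that is smooth on $(0,T)\times\bar\OO$ and satisfies \eqref{sys}--\eqref{ic}. It is called global if $T=\infty$.
\end{definition}

Our first result concerns radial data.

\begin{theorem}\label{T1}
Let $\OO=B(R)$, assume {\rm(H.1)} and {\rm(H.2)}, and let $n_0,c_0,B_1,B_2$ be radially symmetric in $x$. Then \eqref{sys}--\eqref{ic} has a unique global classical solution. If {\rm(H.3)} also holds, then
\begin{equation}\label{bdd}
\sup_{t\ge0}\big(\|n(t)\|_\infty+\|c(t)\|_\infty\big)<\infty,
\end{equation}
and $\limsup_{t\to\infty}(\|n(t)\|_\infty+\|c(t)\|_\infty)$ is bounded by a constant independent of $(n_0,c_0)$.
\end{theorem}

In the next two theorems, $\eps_0=\eps_0(\chi,\mu)>0$ is the constant of Proposition \ref{P1}. Under (H.3) we put
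\[
c_*:=\min\{\min c_0,\beta\},\qquad
M:=\max\Big\{\int_\OO n_0\,dx,\ \frac1{c_*}\sup_{t\ge0}\int_\OO B_1\,dx\Big\}.
\]

\begin{theorem}\label{T2}
Let $\OO=B(R)$ and assume {\rm(H.1)--(H.3)}. Suppose that $n_0,c_0,B_1,B_2$ are invariant under the rotation by $2\pi/N$, for some integer $N\ge1$ with $M\le N\eps_0$. Then \eqref{sys}--\eqref{ic} has a unique global classical solution, and \eqref{bdd} holds.
\end{theorem}

The case $N=1$ is a small mass theorem without symmetry, in which the sizes of $\nabla c_0$ and $\nabla B_2$ are not restricted. Our last result holds in any smooth bounded domain and for arbitrary data.

\begin{theorem}\label{T3}
Assume {\rm(H.1)} and {\rm(H.2)}. Let $(n,c)$ be a classical solution on $[0,T)$ with $T<\infty$, and let $x_0\in\OO$. Suppose that, for some $\delta\in(0,\frac12]$,
\begin{equation}\label{crit}
\int_{B(x,\delta|x-x_0|)}n(t,y)\,dy\le\eps_0
\end{equation}
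whenever $x\neq x_0$ is close to $x_0$ and $T-\delta|x-x_0|^2\le t<T$. Then $n$ is bounded near $(T,x_0)$.
\end{theorem}

\begin{remark}
Condition \eqref{crit} holds for small $\delta$ if, for some $L>0$, one has $n\le L|x-x_0|^{-2}$ in the region $|x-x_0|^2\ge L(T-t)$. Nothing is assumed inside this paraboloid. Thus there is no interior collapse with such a bound, whatever its rate. An interior singularity would require concentrations of mass that approach it faster than parabolic scaling allows.
\end{remark}

We record two elementary properties of solutions. The first follows from the comparison principle, and the second from integrating the equations.

\begin{lemma}\label{basic}
Every classical solution satisfies $c(t)\ge e^{-t}\min c_0+(1-e^{-t})\inf B_2$, and
\[
\frac d{dt}\int_\OO n=-\int_\OO nc+\int_\OO B_1,\qquad
\frac d{dt}\int_\OO (n+c)=-\int_\OO c+\int_\OO(B_1+B_2).
\]
\end{lemma}

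In particular, $\|1/c\|_\infty$ and $\int_\OO(n+c)$ are bounded on finite time intervals. Under (H.3) we have $c\ge c_*$ and $\int_\OO n\le M$, and $\int_\OO(n+c)$ is bounded for all times. In that case the upper limits of $\|1/c\|_\infty$ and $\int_\OO(n+c)$ as $t\to\infty$ have bounds independent of $(n_0,c_0)$.

\section{Local Estimates}

Throughout this section, $n\ge0$ and $c>0$ are smooth solutions of
\begin{equation}\label{aux}
\partial_tn=\Delta n-\chi\nabla\cdot(n\nabla z)-\kappa n+f,\qquad
\partial_tc=\mu\Delta c+(n+b)c,\qquad z:=\ln c,
\end{equation}
with smooth coefficients satisfying, for some $K\ge1$,
\begin{equation}\label{coef}
\kappa\ge0,\qquad 0\le f\le K,\qquad |b|\le K.
\end{equation}
System \eqref{sys} corresponds to $\kappa=c$, $f=B_1$ and $b=B_2/c-1$. Note that
\begin{equation}\label{zeq}
\partial_tz=\mu(\Delta z+|\nabla z|^2)+n+b.
\end{equation}
For $0<r\le1$ and $\Phi>0$, the transformation
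\begin{equation}\label{scale}
(n,c,\kappa,f,b)\longmapsto(r^2n,\ c/\Phi,\ r^2\kappa,\ r^4f,\ r^2b)(r^2t,rx)
\end{equation}
preserves \eqref{aux}, \eqref{coef}, and the spatial integrals of $n$ and $\kappa$ over corresponding sets.

\subsection{Entropy Function}

\begin{proposition}\label{P1}
There is $\eps_0\in(0,1]$, depending only on $\chi$ and $\mu$, with the following property. Let $D$ be a disc, $x_0\in\bar D$, $r>0$ and $E:=B(x_0,r)\cap D$. Let $(n,c)$ solve \eqref{aux} on $[t_1-r^2,t_1)\times\bar D$. Assume either that $B(x_0,r)\subset D$, or that $n$ and $c$ satisfy the Neumann condition on $\partial D$. If $\int_En(t)\le\eps_0$ for all $t\in[t_1-r^2,t_1)$, then
\[
\int_{B(x_0,r/2)\cap D}c\,\big(n^2+|\nabla z|^4\big)(t)\le C\sup_{t_1-r^2\le s<t_1}\int_Ec(s)
\qquad\text{for }t_1-\frac{r^2}2\le t<t_1,
\]
where $C$ depends only on $\chi,\mu,K,r$ and the radius of $D$.
\end{proposition}

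\begin{proof}
Denote the supremum on the right by $m$. Take a smooth function $0\le\zeta\le1$, supported in $B(x_0,r)$ in the space variable, that vanishes at $t=t_1-r^2$ and equals $1$ on $[t_1-r^2/2,t_1)\times B(x_0,r/2)$. All integrals below are over $E$. Set $\omega=\zeta^6$, $G=|\nabla z|^2$, $V=n+b$, and
\[
X=\zeta|\nabla z|,\qquad Y=\zeta\sqrt n,\qquad Z=\zeta^3|\nabla z||D^2z|,\qquad U=\zeta^3|\nabla n|.
\]
Then $|\nabla\omega|+|\partial_t\omega|\le C\zeta^5$ and $\zeta^2|V|\le Y^2+K$. The constants $A_1,A_2,A_3$ below depend only on $\chi$ and $\mu$.

Give $X,Y$ the degree $1$ and $Z,U$ the degree $3$. By Young's inequality, a monomial of degree at most $5$ is bounded by a constant plus an arbitrarily small multiple of the sum of those among $X^6,Y^6,Z^2,U^2$ whose variables occur in it. The constant contributes $Cm$ after integration against $c$.

\smallskip
\emph{Step 1: the signal.} From \eqref{zeq},
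\[
\partial_tG=\mu\big(\Delta G-2|D^2z|^2+2\nabla z\cdot\nabla G\big)+2\nabla z\cdot\nabla V .
\]
Since $\nabla c=c\nabla z$, it follows that
\[
\partial_t(cG^2)=\mu\Delta(cG^2)-\mu c\big(2|\nabla G|^2+4G|D^2z|^2\big)+cVG^2+4cG\nabla z\cdot\nabla V .
\]
Multiply by $\omega$ and integrate by parts in the first and last terms. In the Neumann case $\partial_\nu z=0$, and $\partial_\nu G\le0$ because $D$ is convex, so the boundary terms can be dropped. Using
\[
|\nabla\cdot(\omega cG\nabla z)|\le c\big(\omega G^2+4\omega G|D^2z|+|\nabla\omega|G^{3/2}\big),
\]
we get
\begin{align*}
\frac d{dt}\int\omega cG^2+4\mu\int cZ^2\le{}&16\int cY^2(X^4+XZ)\\
&+C\int c\big(X^5+X^4+X^3+X^3Y^2+X^2Z+XZ\big).
\end{align*}
The dissipation controls $\int cX^6$. Indeed,
\[
\int cX^6=\int\omega G^2\nabla z\cdot\nabla c=-\int c\,\nabla\cdot(\omega G^2\nabla z)\le6\int cX^3Z+C\int cX^5,
\]
so that $\int cX^6\le72\int cZ^2+Cm$. Young's inequality now gives
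\begin{equation}\label{s1}
\frac d{dt}\int\omega cG^2+\frac\mu{36}\int cX^6\le A_1\int cY^6+Cm.
\end{equation}

\emph{Step 2: the density.} Since $\kappa\ge0$,
\begin{align*}
\frac d{dt}\int\omega cn^2\le{}&\int cn^2(\partial_t\omega+\omega V)+2\int\omega cnf
-\mu\int c\nabla z\cdot(2\omega n\nabla n+n^2\nabla\omega)\\
&-2\int c\,(\omega\nabla n+\omega n\nabla z+n\nabla\omega)\cdot(\nabla n-\chi n\nabla z)\\
\le{}&-2\int cU^2+\int c\big(2(1+\chi+\mu)XY^2U+2\chi X^2Y^4+Y^6\big)\\
&+C\int c\big(Y^2U+XY^4+Y^4+Y^2\big).
\end{align*}
Hence
\begin{equation}\label{s2}
\frac d{dt}\int\omega cn^2+\int cU^2\le A_2\int c(X^6+Y^6)+Cm.
\end{equation}

\emph{Step 3: use of the mass.} On any disc one has
\[
\|h\|_{L^2(D)}\le S\|\nabla h\|_{L^1(D)}+|D|^{-1/2}\|h\|_{L^1(D)}
\]
with an absolute constant $S$. We apply this to $h=\zeta^3c^{1/2}n^{3/2}$, which satisfies
\[
h^2=cY^6,\qquad h\le\sqrt{nc}\;Y^2,\qquad|\nabla h|\le\sqrt{nc}\,\Big(\frac32U+\frac12XY^2+CY^2\Big).
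\]
By the Cauchy-Schwarz inequality and $\int_En\le\eps_0\le1$,
\[
\int cY^6\le A_3\eps_0\int c\,(U^2+X^6+2Y^6)+Cm.
\]
If $4A_3\eps_0\le1$, this yields
\begin{equation}\label{s3}
\int cY^6\le2A_3\eps_0\int c\,(U^2+X^6)+Cm.
\end{equation}

Finally, put $\Lambda=36(A_2+1)/\mu$ and define the entropy function
\[
\mathcal E(t)=\int\omega\Big(cn^2+\Lambda\frac{|\nabla c|^4}{c^3}\Big)=\int\omega c\,(n^2+\Lambda G^2).
\]
By \eqref{s1} and \eqref{s2},
\[
\mathcal E'+\int c\,(U^2+X^6)\le(A_2+\Lambda A_1)\int cY^6+Cm.
\]
Choose $\eps_0$ so that also $2A_3\eps_0(A_2+\Lambda A_1)\le1$. Then \eqref{s3} gives $\mathcal E'\le Cm$. As $\mathcal E(t_1-r^2)=0$, the assertion follows.
\end{proof}

\subsection{Energy Estimates at Selected Scales}

For the rest of Section 3, $(n,c)$ solves \eqref{aux} on $[-1,0)\times B(1)$. No regularity is assumed at $t=0$. Besides \eqref{coef}, we assume the following for some $\delta\in(0,\frac12]$.
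\begin{itemize}
\item[({\bf A})] $\int_{B(1)}n(t)\le K$ and $\int_{B(1)}\kappa(t)\le K$ for all $t$.
\item[({\bf B})] $\int_{B(x,\delta|x|)}n(t)\le\eps_0$ whenever $0<|x|\le\frac12$ and $-\delta|x|^2\le t<0$.
\item[({\bf C})] $c\ge1/K$, and $\int_{B(1)}c(t)\le K$ for all $t$.
\end{itemize}
All constants depend only on $\chi,\mu,K,\delta$. Conditions (A) and (B) are preserved by \eqref{scale}, but (C) is not. We therefore have to choose the scales with care.

For $j\in\mathbb Z$ let $\mathcal A_j=\{2^{-j-1}\le|x|<2^{-j}\}$, and for $j\ge0$ put
\[
\Phi_j:=\sup_{-4^{-j}\le t<0}\ \frac1{|\mathcal A_j|}\int_{\mathcal A_j}c(t).
\]
Since $|\mathcal A_j|\ge4^{-j}$, condition (C) gives
\begin{equation}\label{Phi}
K^{-1}\le\Phi_j\le4^jK.
\end{equation}
We call an integer $k\ge3$ \emph{good} if $\Phi_j\le2^{8|j-k|}\Phi_k$ for all $j\ge0$.

\begin{lemma}\label{good}
For every integer $l\ge6+2\log_2K$ there is a good $k\in[l/2,2l]$.
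\end{lemma}

\begin{proof}
By \eqref{Phi}, the function $j\mapsto\log_2\Phi_j-8|j-l|$ attains its maximum at some $k\ge0$. The triangle inequality gives $\log_2\Phi_j\le\log_2\Phi_k+8|j-k|$ for all $j\ge0$. Comparison with $j=l$ gives
\[
8|k-l|\le\log_2\Phi_k-\log_2\Phi_l\le2k+2\log_2K\le2k+l .
\]
Hence $0.7\,l\le k\le1.5\,l$, and in particular $k\ge3$.
\end{proof}

Fix a good $k$ and apply \eqref{scale} with $r=2^{-k}$ and $\Phi=\Phi_k$. In Lemmas \ref{energy} and \ref{leak}, $(n,c)$ denotes this rescaled solution. It is defined on $[-64,0)\times B(8)$ and satisfies
\begin{gather}
\sup_{-1\le t<0}\frac1{|\mathcal A_0|}\int_{\mathcal A_0}c(t)=1,\label{n1}\\
\frac1{|\mathcal A_j|}\int_{\mathcal A_j}c(t)\le2^{8|j|}\qquad\text{for }j\ge-2,\ -4^{-j}\le t<0.\label{n2}
\end{gather}
Fix also a smooth, radially nonincreasing function $0\le\xi\le1$ that equals $1$ on $B(2)$ and is supported in $B(3)$.

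\begin{lemma}\label{energy}
There are $\tau\in(0,1)$ and $C>0$, independent of $k$, such that
\begin{gather}
\int_{-\tau}^0\!\int\xi^2|\nabla z|^2\,dx\,dt\le C,\label{e1}\\
\int_{B(2)}n(s)\ge\int_{B(1)}n(t)-\frac{\eps_0}2\qquad\text{for }-\tau\le s\le t<0.\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathcal A=\{\frac14\le|x|\le2\}$. For $x\in\mathcal A$, the ball $B(x,\delta/4)$ lies in $B(x,\delta|x|)$ and in $\mathcal A_{-2}\cup\dots\cup\mathcal A_2$. Thus, for $t\ge-\delta^2/16$, the integral of $n$ over this ball is at most $\eps_0$ by (B), and the integral of $c$ is at most $C$ by \eqref{n2}. Proposition \ref{P1} and a finite covering give
\begin{equation}\label{ann}
\int_{\mathcal A}c\,\big(1+n^2+|\nabla z|^4\big)(t)\le C\qquad\text{for }-\tau_1\le t<0,\quad\tau_1:=\delta^2/32.
\end{equation}

\emph{A lower bound for $c$.} Let $0\le\psi\le1$ be smooth, equal to $1$ on $\mathcal A_0$ and supported in $\mathcal A$. By \eqref{ann},
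\[
\frac d{dt}\int\psi c=\mu\int c\Delta\psi+\int\psi(n+b)c\le C_1\qquad\text{on }[-\tau_1,0).
\]
Put $\tau_2=\min\{\tau_1,1/(2C_1)\}$. By \eqref{n1} and $|\mathcal A_0|>1$, there is $t_1\in[-1,0)$ with $\int_{\mathcal A_0}c(t_1)\ge1$. Set $t_2=\min\{t_1,-\tau_2\}$. If $t_2<t_1$, we integrate the last inequality from $t_2$ to $t_1$. In either case,
\[
\int_{B(2)}c(t_2)\ge\frac12,\qquad -1\le t_2\le-\tau_2 .
\]
The function $e^{Kt}c$ is a positive supersolution of $\partial_t-\mu\Delta$. Comparison with the Dirichlet heat kernel of $B(8)$ therefore yields
\begin{equation}\label{floor}
c\ge C^{-1}\qquad\text{on }[-\tau_2/2,0)\times B(4).
\end{equation}

\emph{Proof of \eqref{e2}.} Let $0\le\psi_1\le1$ be smooth, equal to $1$ on $B(1)$ and supported in $B(2)$. Its derivatives are supported in $\mathcal A$. So \eqref{ann} and \eqref{floor} give
\[
\frac d{dt}\int\psi_1n\le\int n\Delta\psi_1+\chi\int n\nabla z\cdot\nabla\psi_1+\int f\psi_1\le C_2\qquad\text{on }[-\tau_2/2,0).
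\]
Hence \eqref{e2} holds with $\tau=\min\{\tau_2/2,\eps_0/(2C_2)\}$.

\emph{Proof of \eqref{e1}.} By \eqref{zeq} and $n\ge0$,
\begin{equation}\label{logc}
\frac d{dt}\int\xi^2z\ge\mu\int\xi^2|\nabla z|^2-2\mu\int\xi\nabla\xi\cdot\nabla z-C\ge\frac\mu2\int\xi^2|\nabla z|^2-C.
\end{equation}
By \eqref{floor}, $\int\xi^2z(-\tau)\ge-C$. For $t\in[-\tau,0)$, let $J$ be the largest integer with $4^{-J}\ge|t|$, and put $a_J=|B(2^{-J-1})|$. Jensen's inequality and \eqref{n2} give
\[
\int\xi^2z(t)\le\sum_{j=-2}^J|\mathcal A_j|\ln\big(1+2^{8|j|}\big)+a_J\ln\Big(1+\frac{K'}{a_J}\Big),
\]
where $K'=\sup_t\int_{B(1)}c(t)$. The sum is bounded by an absolute constant. The number $K'$ may depend on $k$, but it is finite by (C), so the last term tends to $0$ as $t\uparrow0$. Thus $\limsup_{t\uparrow0}\int\xi^2z(t)\le C$, and \eqref{e1} follows by integrating \eqref{logc}.
\end{proof}

\subsection{A Lower Bound for the Mass in an Annulus}

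The next lemma applies however strongly $n$ is concentrated. This is possible because the space dimension is two.

\begin{lemma}\label{leak}
There are $\lambda,\rho\in(0,1)$, independent of $k$, with the following property. If $\int_{B(1)}n(t')>\eps_0$ for some $t'\in[-\tau/2,0)$, then
\[
\int_{B(3)\setminus B(\rho)}n(t')\ge\lambda .
\]
\end{lemma}

\begin{proof}
Let $\lambda\in(0,1)$, to be chosen below, and set
\[
w=\ln(n+\lambda),\qquad y(t)=\frac{\int\xi^2w}{\int\xi^2},\qquad I(t)=\int\xi^2|\nabla w|^2 .
\]
The constants in this proof do not depend on $\lambda$. Since $0\le n/(n+\lambda)\le1$, $f\ge0$ and $\int\kappa\le K$,
\begin{align*}
\frac d{dt}\int\xi^2w
&=\int(\xi^2\nabla w-2\xi\nabla\xi)\cdot\Big(\nabla w-\frac{\chi n}{n+\lambda}\nabla z\Big)+\int\xi^2\frac{f-\kappa n}{n+\lambda}\\
&\ge\frac12I-C\Big(1+\int\xi^2|\nabla z|^2\Big).
\end{align*}
In view of \eqref{e1}, there are $\gamma_1>0$ and a function $h\ge0$ such that
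\begin{equation}\label{y1}
y'\ge\gamma_1I-h\quad\text{on }[-\tau,0),\qquad\int_{-\tau}^0h\,dt\le C.
\end{equation}

Let $\bar w$ be the mean of $w$ over $B(2)$. The Moser-Trudinger inequality \cite{Moser71,CY} implies
\[
\ln\int_{B(2)}e^w\le\bar w+C\int_{B(2)}|\nabla w|^2+C.
\]
The weighted Poincar\'e inequality $\int\xi^2|w-y|^2\le CI$ of \cite{Moser64} gives $|\bar w-y|\le C\sqrt I$. By \eqref{e2}, $\int_{B(2)}e^w\ge\eps_0/2$ on $[-\tau,-\tau/2]$. Therefore
\[
\ln(\eps_0/2)\le y+C_3(I+1)\qquad\text{on }[-\tau,-\tau/2].
\]
Inserting this in \eqref{y1}, we obtain, with $\gamma=\gamma_1/C_3$,
\[
y'\ge-\gamma y-h-C\qquad\text{on }[-\tau,-\tau/2].
\]
We integrate this inequality from $-\tau$ to $-\tau/2$, starting from $y(-\tau)\ge\ln\lambda$. Then we use $y'\ge-h$ from $-\tau/2$ to $t'$. The result is
\[
y(t')\ge\theta\ln\lambda-C_4,\qquad\theta:=e^{-\gamma\tau/2}<1 .
\]
Because $\theta<1$, we can fix $\lambda$ so small that
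\[
\int_{B(3)}\ln\Big(1+\frac{n(t')}\lambda\Big)\ge\big(y(t')-\ln\lambda\big)\int\xi^2\ge\Big((1-\theta)\ln\frac1\lambda-C_4\Big)\int\xi^2\ge2 .
\]
By Jensen's inequality and (A), we can then fix $\rho$ so small that
\[
\int_{B(\rho)}\ln\Big(1+\frac{n(t')}\lambda\Big)\le\pi\rho^2\ln\Big(1+\frac K{\lambda\pi\rho^2}\Big)\le1 .
\]
Subtracting and using $\ln(1+s)\le s$, we find $\int_{B(3)\setminus B(\rho)}n(t')/\lambda\ge1$.
\end{proof}

\subsection{Absence of Concentration}

We return to the unscaled solution on $[-1,0)\times B(1)$.

\begin{proposition}\label{P2}
Assume \eqref{coef} and {\rm(A)--(C)}. There is $r_0=r_0(\chi,\mu,K,\delta)\in(0,1)$ such that
\[
\int_{B(r_0)}n(t)\le\eps_0\qquad\text{for all }-r_0^2\le t<0 .
\]
\end{proposition}

\begin{proof}
Fix integers $p>K/\lambda$ and $l_0\ge6+2\log_2K$, with $4^{l_0}>3/\rho$. For $i=1,\dots,p$, Lemma \ref{good} provides a good index
\[
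k_i\in\big[8^il_0/2,\ 2\cdot8^il_0\big].
\]
Since $k_{i+1}-k_i\ge2l_0$, the annuli $\mathcal R_i=\{\rho2^{-k_i}\le|x|<3\cdot2^{-k_i}\}$ are disjoint subsets of $B(1)$. Put
\[
r_0:=\sqrt{\tau/2}\;2^{-2\cdot8^pl_0}.
\]
Suppose that $\int_{B(r_0)}n(t)>\eps_0$ for some $t\in[-r_0^2,0)$. For each $i$ we have $2^{k_i}r_0\le1$ and $4^{k_i}t\ge-\tau/2$. So Lemma \ref{leak} applies to the solution rescaled at $k_i$, and gives $\int_{\mathcal R_i}n(t)\ge\lambda$. Summing over $i$, we get $\int_{B(1)}n(t)\ge p\lambda>K$, which contradicts (A).
\end{proof}

\section{Existence and Boundedness of Global Solutions}

\subsection{Existence and Uniqueness of Local Solutions}

The local theory is standard, see \cite{RB,Freitag}.

\begin{lemma}\label{local}
Under {\rm(H.1)} and {\rm(H.2)} there is a unique maximal classical solution, defined on an interval $[0,\Tm)$. If $\Tm<\infty$, then
\[
\limsup_{t\uparrow\Tm}\big(\|n(t)\|_\infty+\|c(t)\|_{1,q}\big)=\infty .
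\]
\end{lemma}

\begin{proof}
On bounded subsets of $C^0(\bar\OO)\times W^{1,q}(\OO)$ on which $c$ has a positive lower bound, the maps $(n,c)\mapsto n\nabla c/c$ and $(n,c)\mapsto nc$ are Lipschitz into $L^q(\OO)$ and $C^0(\bar\OO)$ respectively. The mild formulation is therefore solved by contraction, as in \cite[Section 3.1]{ZZ}. The existence time depends only on $\|n_0\|_\infty$, $\|c_0\|_{1,q}$ and $\min c_0$. Parabolic regularity gives smoothness for $t>0$, and the maximum principle gives $n\ge0$. By Lemma \ref{basic}, $\min c$ cannot reach zero in finite time, which proves the last assertion.
\end{proof}

By uniqueness, the solution inherits any rotational symmetry of the domain and the data.

\subsection{Global Existence}

\begin{proposition}\label{P3}
Let $\OO=B(R)$, $0<t_0<\Tm$ and $\sigma=\min\{1,R/2,\sqrt{t_0/2}\}$. Suppose that there are $L\ge1$ and $\delta\in(0,\frac12]$ such that, for all $t\in[t_0-\sigma^2,\Tm)$,
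\begin{equation}\label{hyp}
c\ge\frac1L,\qquad\int_\OO(n+c)\le L,\qquad\int_{B(x,\delta|x|)\cap\OO}n\le\eps_0\quad\text{for all }x\in\bar\OO\setminus\{0\}.
\end{equation}
Then $\|n(t)\|_\infty+\|c(t)\|_{1,q}$ is bounded on $[t_0,\Tm)$, and hence $\Tm=\infty$. Moreover,
\[
\limsup_{t\to\infty}\big(\|n(t)\|_\infty+\|c(t)\|_\infty\big)\le C,
\]
where $C$ depends only on $\chi,\mu,L,\delta,\sigma,R,\|B_1\|_\infty$ and $\|B_2\|_\infty$.
\end{proposition}

\begin{proof}
Fix $t_1\in[t_0,\Tm)$. Translate $t_1$ to $0$ and apply \eqref{scale} with $r=\sigma$ and $\Phi=1$. The resulting solution satisfies \eqref{coef} and (A)--(C), with a constant $K$ independent of $t_1$. By Proposition \ref{P2},
\[
\int_{B(\sigma r_0)}n(t)\le\eps_0\qquad\text{for }t_1-\sigma^2r_0^2\le t<t_1 .
\]
Let $r=\delta\sigma r_0/2$ and $x_0\in\bar\OO$. If $|x_0|\le\sigma r_0/2$, then $B(x_0,r)\subset B(\sigma r_0)$. Otherwise $B(x_0,r)\subset B(x_0,\delta|x_0|)$. In both cases, the integral of $n$ over $B(x_0,r)\cap\OO$ is at most $\eps_0$ on $[t_1-r^2,t_1)$. Proposition \ref{P1} with $D=\OO$ and a finite covering yield
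\[
\int_\OO c\,\big(n^2+|\nabla z|^4\big)(t_1)\le C .
\]
Since $|\nabla c^{1/4}|^4=4^{-4}c|\nabla z|^4$ and $\int_\OO c\le L$, the function $c^{1/4}$ is bounded in $W^{1,4}(\OO)\subset L^\infty(\OO)$. Together with $c\ge1/L$, this shows that
\begin{equation}\label{g1}
\|n(t)\|_{L^2}+\|\nabla z(t)\|_{L^4}+\|c(t)\|_\infty\le C\qquad\text{on }[t_0,\Tm).
\end{equation}

We now use the estimates
\[
\|e^{s\Delta}\nabla\cdot F\|_\infty\le Cs^{-5/6}\|F\|_{L^3}\quad(0<s\le1),\qquad\|e^\Delta g\|_\infty\le C\|g\|_{L^2},
\]
see \cite[Lemma 1.3]{W10}. By \eqref{g1},
\[
\|n\nabla z\|_{L^3}\le\|n\|_{L^{12}}\|\nabla z\|_{L^4}\le C\|n\|_\infty^{5/6}.
\]
Apply the variation of constants formula on $[t',t]$, with $t'=\max\{t_0,t-1\}$, and drop the term $-nc\le0$. This gives
\begin{equation}\label{g2}
\|n(t)\|_\infty\le\|e^{(t-t')\Delta}n(t')\|_\infty+C+C\sup_{t'\le s\le t}\|n(s)\|_\infty^{5/6}.
\end{equation}
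The first term on the right is at most $\|n(t_0)\|_\infty$ if $t\le t_0+1$, and at most $C$ otherwise. Hence $\|n(t)\|_\infty$ is bounded on $[t_0,\Tm)$. Now $nc+B_2$ is bounded, so the equation for $c$ gives a bound for $\|c(t)\|_{1,q}$. Lemma \ref{local} shows that $\Tm=\infty$.

Finally, by \eqref{g2}, the finite number $\ell=\limsup_{t\to\infty}\|n(t)\|_\infty$ satisfies $\ell\le C+C\ell^{5/6}$. With \eqref{g1}, this proves the last assertion.
\end{proof}

To verify \eqref{hyp}, suppose that $n(t)$ is invariant under the rotation by $2\pi/N$, where $N\ge2$. For $x\ne0$, the $N$ rotated copies of $B(x,|x|/N)$ are disjoint, because $\sin(\pi/N)\ge2/N$. Therefore
\begin{equation}\label{sym}
\int_{B(x,|x|/N)\cap\OO}n(t)\le\frac1N\int_\OO n(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{basic}, the first two conditions in \eqref{hyp} hold on $[0,\Tm)$, and $\int_\OO n\le M\le N\eps_0$. The third condition follows from \eqref{sym}, with $\delta=1/N$, if $N\ge2$. It is trivial if $N=1$. Proposition \ref{P3} gives the result.
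\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $\Tm<\infty$. By Lemma \ref{basic}, the first two conditions in \eqref{hyp} hold on $[0,\Tm)$ for some $L$. A radial solution satisfies \eqref{sym} for every $N\ge2$. Taking $N\ge\max\{2,L/\eps_0\}$, we obtain the third condition with $\delta=1/N$. Proposition \ref{P3} then gives $\Tm=\infty$, a contradiction.

Under (H.3), one value of $L$ works for all times, so the same argument proves \eqref{bdd}. Moreover, by the comment after Lemma \ref{basic}, for large $t_0\ge2$ we can choose $L$, and hence $\delta$, independently of $(n_0,c_0)$. In that case $\sigma=\min\{1,R/2\}$. The last assertion of Proposition \ref{P3} completes the proof.
\end{proof}

\subsection{Solutions without Symmetry}

\begin{proof}[Proof of Theorem \ref{T3}]
Translate $(T,x_0)$ to the origin, and apply \eqref{scale} with $\Phi=1$ and a sufficiently small $r$. By Lemma \ref{basic}, the rescaled solution satisfies \eqref{coef}, (A) and (C) for some $K$. Condition (B) is \eqref{crit}. Propositions \ref{P2} and \ref{P1}, together with the lower bound for $c$, give
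\[
\sup_{-r_0^2/2\le t<0}\ \int_{B(r_0/2)}\big(n^2+|\nabla z|^4\big)(t)<\infty .
\]
Thus $n$ is a nonnegative subsolution, in $L^\infty_tL^2_x$, of the linear equation
\[
\partial_tn=\Delta n-\chi\nabla\cdot(n\nabla z)+f .
\]
The source is bounded, and the drift lies in $L^\infty_tL^4_x$, which is subcritical in two dimensions. The local boundedness theorem for such equations (\cite{AS}, see also \cite[Chapter III, \S8]{LSU}), applied on cylinders of a fixed size whose top time increases to $0$, shows that $n$ is bounded on $[-r_0^2/4,0)\times B(r_0/4)$.
\end{proof}

\end{document}
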